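\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}

\title[Target convergence for the jump-modified MMD flow]{A Short Proof of Target Convergence for the Jump-Modified MMD Gradient Flow with Energy Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
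Desai, Liu, Roplekar, and Rosenzweig added energy-decreasing jumps to the Wasserstein gradient flow of the squared maximum mean discrepancy with kernel $-|z|^q$, $0<q<2$, and proved that the resulting flow converges to its target from data with finite second moments. We give a short, self-contained proof under the same hypotheses. If the jump dissipation of a measure vanishes, its energy above any frequency is bounded by a power of its energy below that frequency, so the energy is zero. Convergence then follows from a dilation identity along a single sequence of times. We also construct the flow by one contraction argument and derive its energy identity by polarization. The kernel is never regularized.
\end{abstract}
\maketitle

\section{Introduction}
The maximum mean discrepancy (MMD) with the energy kernel
\begin{equation}
K(z)=-|z|^q,\qquad 0<q<2,
\end{equation}
measures how far a probability measure $\rho$ on $\R^d$ is from a target $\mu$. Its Wasserstein gradient flow decreases the discrepancy, but is not known to reach the target in general \cite{RSW,FHS}. Desai, Liu, Roplekar, and Rosenzweig \cite{DLRR} showed that the target is reached if mass may also jump to points where the first variation is smaller. We give a simpler proof of this theorem.

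Both difficulties in the problem come from spatial infinity. A narrow limit of the flow has finite energy, but a priori it has too few moments to justify integrating its own first variation. In addition, a vanishing amount of mass can carry a fixed amount of energy to infinity. We avoid the first difficulty by integrating only the high-frequency part of the first variation, which is bounded. For the second, we look only at times when the dissipation is small compared with the reciprocal of the second moment.

\subsection{Energy MMD and the jump mechanism}
Write $\M_a(\nu)=\int|x|^a\,d\nu$, and let $\PP_a$ be the set of $\nu\in\PP(\R^d)$ with $\M_a(\nu)<\infty$. The space $\PP_1$ carries the Wasserstein distance $W_1$. We identify densities with the measures they define. Let $d\omega=c_{d,q}|\xi|^{-d-q}\,d\xi$. By scaling and rotation invariance, the constant can be chosen so that
\begin{equation}\label{eq:omega}
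\int|e^{i\xi\cdot x}-1|^2\,d\omega(\xi)=|x|^q,\qquad x\in\R^d.
\end{equation}
With $\widehat\rho(\xi)=\int e^{i\xi\cdot x}\,d\rho(x)$, the energy of an arbitrary probability measure is
\begin{equation}\label{eq:energy}
\E(\rho)=\int|\widehat\rho-\widehat\mu|^2\,d\omega\in[0,\infty].
\end{equation}
For $\rho,\mu\in\PP_q$, \eqref{eq:omega} and Fubini's theorem give the usual formula
\begin{equation}\label{eq:real}
\E(\rho)=\operatorname{MMD}_q(\rho,\mu)^2=\frac12\iint K(x-y)\,d(\rho-\mu)(x)\,d(\rho-\mu)(y).
\end{equation}
We normalize the first variation to vanish at the origin:
\begin{equation}\label{eq:f}
f_\rho(x)=\int\bigl(K(x-y)-K(y)\bigr)\,d(\rho-\mu)(y).
\end{equation}
Lemma~\ref{lem:tail} shows that this integral converges whenever $\E(\rho)<\infty$.

Set $v_\rho=-\nabla f_\rho$ and $\zeta_\rho(x,z)=[f_\rho(x)-f_\rho(x+z)]_+$. For a proposal density $\kappa$ and a spatial rate $\lambda$, the jumps have generator
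\begin{equation}
L_\rho\varphi(x)=\lambda(x)\int\bigl(\varphi(x+z)-\varphi(x)\bigr)\zeta_\rho(x,z)\kappa(z)\,dz.
\end{equation}
Let $J_\rho$ be its adjoint, acting on densities. The equation introduced in \cite{DLRR} is
\begin{equation}\label{eq:pde}
\partial_t\rho_t+\nabla\cdot(\rho_tv_{\rho_t})=J_{\rho_t}\rho_t,\qquad\rho_t|_{t=0}=\rho_0.
\end{equation}
Its dissipation is $\D=\D_{\rm tr}+\D_{\rm j}$, where
\begin{equation}
\D_{\rm tr}(\rho)=\int|v_\rho|^2\,d\rho,\qquad
\D_{\rm j}(\rho)=\iint\lambda(x)\zeta_\rho(x,z)^2\kappa(z)\,dz\,d\rho(x).
\end{equation}
The hypotheses of \cite{DLRR}, which remain in force throughout, are as follows.

\begin{assumption}\label{ass}
Either $d+q>2$ and $d/(d+q-2)<p\le\infty$, or $d=q=1$ and $p=\infty$. For some $r\ge\max\{1,q\}$, we have $\rho_0,\mu\in\PP_r\cap L^p$, and $\kappa\in\PP_{r+1}$ is a density with full support. The function $\lambda$ is bounded, Lipschitz, and positive at every point.
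\end{assumption}

\subsection{Main results}
The three statements below are Theorems~1.2--1.4 of \cite{DLRR}; our contribution is their proofs. The last is the main theorem, and the first supplies the solution to which it refers. Put $A_\nu=2$ if $q\le1$. If $q>1$, put $A_\nu=C_q(\M_{q-1}(\nu)+\M_{q-1}(\mu))$, where $C_q$ is the $(q-1)$-H\"older seminorm of $\nabla K$.

\begin{theorem}[Global well-posedness]\label{thm:wp}
Equation \eqref{eq:pde} has exactly one global weak solution in the sense of Definition~\ref{def:weak}. With $V=\|\Delta K*\mu\|_\infty$, it satisfies
\begin{equation}\label{eq:max}
\|\rho_t\|_p\le\exp\Bigl(Vt+\|\lambda\|_\infty\M_{1\wedge q}(\kappa)\int_0^tA_{\rho_s}\,ds\Bigr)\|\rho_0\|_p.
\end{equation}
\end{theorem}

The proof in \cite{DLRR} solves regularized equations, passes to a limit, couples jump processes for uniqueness, and treats $p=\infty$ and $d=q=1$ separately. We use the fact that $L_\rho$ is bounded on Lipschitz functions. By duality, the unregularized solution map is then a contraction in $W_1$, in all cases at once.

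\begin{theorem}[Rigidity of jump dissipation]\label{thm:rigid}
If $\rho\in\PP(\R^d)$ has $\E(\rho)<\infty$ and $\D_{\rm j}(\rho)=0$, then $\rho=\mu$. Consequently, $\mu$ is the only stationary solution of \eqref{eq:pde} in $\PP_r\cap L^p$.
\end{theorem}

As observed in \cite{DLRR}, the hypothesis makes $f_\rho$ minimal on $\supp\rho$. The argument there continues with the identity $\int f_\rho\,d(\rho-\mu)=2\E(\rho)$, which it justifies through a truncation theorem for finite-energy measures from \cite{RSW}. We need neither result. We show that minimality implies
\begin{equation}\label{eq:key}
\int_{|\xi|>\delta}|\widehat\rho-\widehat\mu|^2\,d\omega\le C\Bigl(\int_{|\xi|\le\delta}|\widehat\rho-\widehat\mu|^2\,d\omega\Bigr)^{q/4},
\end{equation}
with $C$ independent of $\delta$, and let $\delta\to0$.

\begin{theorem}[Convergence to the target]\label{thm:main}
If $r\ge2$, the weak solution of \eqref{eq:pde} satisfies
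\begin{equation}
\lim_{t\to\infty}\operatorname{MMD}_q(\rho_t,\mu)=0.
\end{equation}
\end{theorem}

The proof in \cite{DLRR} first obtains narrow convergence of the whole trajectory, using a displacement estimate. It then shows that $\M_2(\rho_t)=o(t)$ and estimates the time average of each term in the second-moment identity. We replace these steps by a choice of times. Gronwall's inequality gives the crude bound $\M_2(\rho_t)\le C(1+t)$, and $\D(\rho_t)$ is integrable. Hence $(1+\M_2)\D\to0$ along some sequence. A static argument shows that the energy tends to zero along that sequence, which suffices because the energy is monotone.

\subsection{Prior and related work}
Rosenzweig, Slep\v cev, and Wang \cite{RSW} study the flow without jumps. They prove well-posedness, and convergence to the target in their rigidity range under uniform-in-time moment and density bounds. The jump term has the upwind form of \cite{EPSS}. Nonlocal mass transfer was used earlier to avoid spurious equilibria in the birth--death dynamics of Rotskoff, Jelassi, Bruna, and Vanden-Eijnden \cite{RJBV}.

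The closest work is \cite{DLRR}, which contains the only earlier proof of Theorem~\ref{thm:main} known to us. We invoke no result of \cite{DLRR} or \cite{RSW}, but we keep several ideas from the former. These are the minimum property just mentioned, its stability under narrow limits, and the shift that makes the linear jump operator positive. The dilation identity \eqref{eq:dilation}, including the function $G$, is a form of the transport computation in the proof of \cite[Proposition~3.10]{DLRR}.

The remaining tools have classical antecedents. Fornasier and H\"utter \cite{FH} studied the extension \eqref{eq:energy} and moment bounds of order below $q/2$ on its sublevel sets. Our tail bound is a variant of L\'evy's truncation inequality for characteristic functions. Splitting at a variable frequency is a standard device, used for example to prove Sobolev embeddings in \cite[Chapter~1]{BCD}. The condition $(1+\M_2)\D\to0$ is analogous to Cerami's weighted Palais--Smale condition \cite{Cer}. The fixed-point scheme goes back to Dobrushin \cite{Dob}, and estimates like \eqref{eq:vdiff} underlie the $W_1$ stability arguments of \cite{CCH} and \cite[Proposition~2.7]{DLRR}.

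\subsection{Organization of the paper}
Section~\ref{sec:wp} proves Theorem~\ref{thm:wp}. Section~\ref{sec:long} proves Theorems~\ref{thm:rigid} and~\ref{thm:main}. It does not use the construction of the solution and can be read directly after Lemma~\ref{lem:v}. Section~\ref{sec:end} lists some remaining questions.

\section{Well-posedness of the continuum dynamics}\label{sec:wp}
Constants may depend on $d,q,p,r,\mu,\kappa,\lambda$. Let $X$ be the Banach space with norm
\[
\|g\|_X=\int(1+|x|)^r|g|\,dx+\|g\|_p.
\]

\begin{definition}[Weak solution]\label{def:weak}
A curve $\rho\in C([0,T];\PP_1)$ is \emph{admissible} if it is bounded in $X$. It is a \emph{weak solution} if, in addition, it solves \eqref{eq:pde} in distributions and
\begin{enumerate}
\item[(i)] $\rho\in C([0,T];L^m)$ for every finite $m\in[1,p]$;
\item[(ii)] $v_\rho\in L^\infty(0,T;W^{1,\infty})\cap C([0,T]\times\R^d)$;
\item[(iii)] if $p<\infty$, then $J_\rho\rho\in C([0,T];L^p)$ and $\rho\in C^1([0,T];W^{-1,p})$.
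\end{enumerate}
A solution is global if this holds for every $T$.
\end{definition}

This is the class of \cite[Definition~2.1]{DLRR}. Indeed, for probability densities, continuity in $L^p$ implies continuity in $L^1$ by Scheff\'e's lemma. When $p=\infty$, continuity in $L^1$ and boundedness imply weak-star continuity.

If $d+q>2$, the assumption on $p$ says that $|x|^{q-2}$ is locally integrable to the power conjugate to $p$. Splitting at $|x|=1$ therefore gives
\begin{equation}\label{eq:conv}
\bigl\||\cdot|^{q-2}*g\bigr\|_\infty\le C(\|g\|_1+\|g\|_p).
\end{equation}

\begin{lemma}\label{lem:v}
Let $\nu,\nu',u\in X$ be probability densities. Then $\|v_\nu\|_\infty\le C(1+\|\nu\|_p)$ if $q\le1$, and $\|v_\nu\|_\infty\le A_\nu$ if $q>1$. Moreover,
\begin{gather}
\Lip(v_\nu)\le C(1+\|\nu\|_p),\qquad\nabla\cdot v_\nu\ge-V,\qquad\zeta_\nu(x,z)\le A_\nu|z|^{1\wedge q},\label{eq:vbounds}\\
\int|v_\nu-v_{\nu'}|\,u\,dx\le C(1+\|u\|_p)\,W_1(\nu,\nu').\label{eq:vdiff}
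\end{gather}
\end{lemma}

\begin{proof}
If $d+q>2$, the distributional Hessian of $K$ is a function bounded by $C|x|^{q-2}$. If $d=q=1$, it is $-2\delta_0$. In both cases $\Delta K\le0$, and
\begin{equation}\label{eq:lip}
\Lip(\nabla K*g)\le C(\|g\|_1+\|g\|_p),\qquad g\in X.
\end{equation}
This proves the first two bounds in \eqref{eq:vbounds} and shows that $V<\infty$.

The bound on $\|v_\nu\|_\infty$ is immediate for $q=1$. For $q<1$, use $|\nabla K|\le1+|x|^{q-2}$ and \eqref{eq:conv}. For $q>1$, write $v_\nu(x)=\int(\nabla K(x)-\nabla K(x-y))\,d(\nu-\mu)(y)$. The bound on $\zeta_\nu$ follows from the velocity bound if $q>1$, and from $|K(x)-K(x+z)|\le|z|^q$ if $q\le1$.

Finally, let $n$ be a measurable unit vector field with $n\cdot(v_\nu-v_{\nu'})=|v_\nu-v_{\nu'}|$. Since $\nabla K$ is odd, the left side of \eqref{eq:vdiff} equals $\int\psi\,d(\nu-\nu')$ with $\psi=\sum_j\partial_jK*(n_ju)$. Apply \eqref{eq:lip} to $\psi$.
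\end{proof}

The jump rate inherits the bounds on the velocity through the formula
\begin{equation}\label{eq:zeta}
\zeta_\nu(x,z)=\Bigl[\int_0^1z\cdot v_\nu(x+\theta z)\,d\theta\Bigr]_+.
\end{equation}
We next solve the equation with frozen coefficients.

\begin{lemma}\label{lem:linear}
Let $\nu$ be admissible on $[0,T]$, and put $b=\sup_t\|v_{\nu_t}\|_\infty$. The equation
\begin{equation}\label{eq:linear}
\partial_tu_t+\nabla\cdot(u_tv_{\nu_t})=J_{\nu_t}u_t,\qquad u_0=\rho_0,
\end{equation}
has a unique admissible solution $u=S\nu$. It is continuous in $L^m$ for finite $m\in[1,p]$, it obeys \eqref{eq:max} with $A_{\nu_s}$ in place of $A_{\rho_s}$, and
\begin{equation}\label{eq:growth}
\|u_t\|_X\le e^{C(1+b)t}\|\rho_0\|_X.
\end{equation}
If $\nu'$ is also admissible and $\rho_0,\nu,\nu'$ are bounded by $R$ in $X$, then
\begin{equation}\label{eq:contract}
W_1\bigl((S\nu)_t,(S\nu')_t\bigr)\le C_{R,T}\int_0^tW_1(\nu_s,\nu'_s)\,ds,
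\end{equation}
where $C_{R,T}$ is nondecreasing in $T$.
\end{lemma}

\begin{proof}
Write $v_s,L_s,J_s$ for the objects associated with $\nu_s$, and use primes for those associated with $\nu'_s$.

\emph{Step 1: Existence.}
The fields $v_s$ are uniformly bounded and Lipschitz. By \eqref{eq:vdiff}, they depend continuously on $s$ in $L^1_{\rm loc}$, so $v$ is jointly continuous. Let $\Phi_{t,s}$ be its flow from time $s$ to time $t$, and let $U_{t,s}$ be pushforward by $\Phi_{t,s}$. These operators are strongly continuous in time on $L^m$, $m<\infty$, and on $L^1((1+|x|)^r\,dx)$. For $s\le t$, the flow moves points by at most $b(t-s)$ and has Jacobian at least $e^{-V(t-s)}$. Thus $U_{t,s}$ has norm at most $e^{V(t-s)}$ on $L^p$, and at most $e^{(V+rb)(t-s)}$ on $X$.

The jump operator is
\[
J_sg(x)=\int(\lambda g)(x-z)\,\zeta_{\nu_s}(x-z,z)\kappa(z)\,dz-g(x)\lambda(x)\int\zeta_{\nu_s}(x,z)\kappa(z)\,dz.
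\]
By \eqref{eq:zeta}, the loss rate is at most $\beta=b\|\lambda\|_\infty\M_1(\kappa)$, so $J_s+\beta$ preserves positivity. By Minkowski's inequality, $J_s+\beta$ has norm at most $\beta+\|\lambda\|_\infty\M_{1\wedge q}(\kappa)A_{\nu_s}$ on $L^p$. Its norm on $X$ is at most $Cb$, because $\kappa\in\PP_{r+1}$. Define
\[
u_t=e^{-\beta t}\sum_{k\ge0}u^{(k)}_t,\qquad u^{(0)}_t=U_{t,0}\rho_0,\qquad u^{(k+1)}_t=\int_0^tU_{t,s}(J_s+\beta)u^{(k)}_s\,ds.
\]
The term $u_t^{(k)}$ is nonnegative, and its mass is $(\beta t)^k/k!$ because $\int J_sg\,dx=0$. The operator bounds dominate the sum by an exponential series and give \eqref{eq:max} and \eqref{eq:growth}. By Duhamel's formula, $u$ solves \eqref{eq:linear}. Uniform convergence of the series gives continuity in $L^m$ and in weighted $L^1$, hence also in $W_1$.

\emph{Step 2: Stability and uniqueness.}
Let $u,u'$ be any admissible solutions for $\nu,\nu'$. Fix $t$ and a compactly supported $1$-Lipschitz function $\varphi$. The function $\psi_s=\varphi\circ\Phi_{t,s}$ is compactly supported and Lipschitz in $(s,x)$, and $\partial_s\psi+v\cdot\nabla\psi=0$ a.e. Since $u$ and $u'$ are densities, mollification allows us to test both equations with $\psi$. Subtracting the results gives
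\[
\int\varphi\,d(u_t-u'_t)=\int_0^t\!\!\int L_s\psi_s\,d(u_s-u'_s)\,ds+\int_0^t\!\!\int\bigl((v_s-v'_s)\cdot\nabla\psi_s+(L_s-L'_s)\psi_s\bigr)\,du'_s\,ds.
\]
We have $\Lip(\psi_s)\le C_{R,T}$. By \eqref{eq:zeta}, the function $\lambda\zeta_{\nu_s}(\cdot,z)$ has $W^{1,\infty}$ norm at most $C_R|z|$. The product rule and \eqref{eq:zeta} then give
\begin{align*}
\Lip(L_s\psi_s)&\le C_{R,T}\int(|z|+|z|^2)\kappa(z)\,dz,\\
|(L_s-L'_s)\psi_s(x)|&\le C_{R,T}\int\!\!\int_0^1|v_s-v'_s|(x+\theta z)\,d\theta\,|z|^2\kappa(z)\,dz.
\end{align*}
Apply \eqref{eq:vdiff} to $u'_s$ and its translates, and take the supremum over $\varphi$. We obtain
\[
W_1(u_t,u'_t)\le C_{R,T}\int_0^t\Bigl(W_1(u_s,u'_s)+(1+\|u'_s\|_p)W_1(\nu_s,\nu'_s)\Bigr)\,ds.
\]
Gronwall's inequality yields uniqueness when $\nu=\nu'$. Together with \eqref{eq:growth}, it also yields \eqref{eq:contract}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
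Let $R=2\|\rho_0\|_X$. The admissible curves bounded by $R$ form a complete space for the uniform $W_1$ distance, because $\|\cdot\|_X$ is narrowly lower semicontinuous. By Lemmas~\ref{lem:v} and~\ref{lem:linear}, $S$ is a contraction of this space into itself if $T$ is small in terms of $R$. Its fixed point $\rho$ solves \eqref{eq:pde}. Lemma~\ref{lem:linear} and Step~1 of its proof give \eqref{eq:max} and properties (i) and (ii). For $p<\infty$, these properties, \eqref{eq:zeta}, and dominated convergence make $\rho v_\rho$ and $J_\rho\rho$ continuous in $L^p$. The equation then gives (iii). Every weak solution is a fixed point of $S$, so \eqref{eq:contract} gives uniqueness.

By \eqref{eq:growth}, the solution is global provided $\|v_{\rho_t}\|_\infty$ stays bounded on bounded intervals. For $q\le1$, this follows from \eqref{eq:max} and Lemma~\ref{lem:v}, since $A_{\rho_s}=2$. For $q>1$, we have $\|v_\rho\|_\infty\le C(1+\M_1(\rho))$, and testing with cutoffs of $|x|$ gives
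\[
\M_1(\rho_t)\le\M_1(\rho_0)+\bigl(1+\|\lambda\|_\infty\M_2(\kappa)\bigr)\int_0^t\|v_{\rho_s}\|_\infty\,ds.
\]
Gronwall's inequality completes the proof.
\end{proof}

\section{Rigidity and long-time behavior}\label{sec:long}

\subsection{Energy dissipation}
Let $(\rho_t)$ be a global weak solution. If $\varphi\in C^1(\R^d)$ and $|\nabla\varphi|\le C(1+|x|)^{r-1}$, then
\begin{equation}\label{eq:test}
\int\varphi\,d(\rho_t-\rho_s)=\int_s^t\!\!\int\bigl(v_{\rho_\tau}\cdot\nabla\varphi+L_{\rho_\tau}\varphi\bigr)\,d\rho_\tau\,d\tau.
\end{equation}
This follows from the case $\varphi\in C_c^\infty$ by mollification and cutoff. Dominated convergence applies because $\kappa\in\PP_{r+1}$ and, on bounded time intervals, $\M_r(\rho_\tau)$, $|v_{\rho_\tau}|$, and $\zeta_{\rho_\tau}(x,z)/|z|$ are bounded.

\begin{proposition}[Energy-dissipation identity]\label{prop:energy}
The function $t\mapsto\E(\rho_t)$ is locally Lipschitz, with derivative $-\D(\rho_t)$. In particular, it is nonincreasing and $\int_0^\infty\D(\rho_t)\,dt\le\E(\rho_0)$.
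\end{proposition}

\begin{proof}
For $0\le s<t\le T$, take $\varphi=\frac12(f_{\rho_s}+f_{\rho_t})$ in \eqref{eq:test}. Since \eqref{eq:real} is quadratic, the left side is exactly $\E(\rho_t)-\E(\rho_s)$. The integrand on the right is bounded uniformly in $s,\tau,t,x$, which gives the Lipschitz bound. As $s,t\to t_0$, continuity of the velocity shows that this integrand converges pointwise to
\[
-|v_{\rho_{t_0}}(x)|^2-\lambda(x)\int\zeta_{\rho_{t_0}}(x,z)^2\kappa(z)\,dz.
\]
Also $\rho_\tau\to\rho_{t_0}$ in $L^1$. Divide by $t-s$ and pass to the limit.
\end{proof}

\subsection{A tail bound and rigidity of jump dissipation}
This subsection concerns arbitrary probability measures and does not use the equation. On $L^2(\omega)$, write $(g,h)=\operatorname{Re}\int g\overline h\,d\omega$, with norm $\|\cdot\|$. Set $e_x(\xi)=e^{i\xi\cdot x}-1$ and $h_\rho=\widehat\rho-\widehat\mu$. Then $\E(\rho)=\|h_\rho\|^2$, and \eqref{eq:omega} gives
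\begin{equation}\label{eq:embed}
\|e_x-e_y\|^2=|x-y|^q,\qquad 2(e_x,e_y)=|x|^q+K(x-y)-K(y).
\end{equation}

\begin{lemma}\label{lem:tail}
Let $\rho\in\PP(\R^d)$ satisfy $\E(\rho)\le B<\infty$. Then
\begin{equation}\label{eq:tail}
\int\min\{1,a|x|\}\,d\rho(x)\le C_B\,a^{q/2},\qquad a\ge0.
\end{equation}
The integral \eqref{eq:f} converges absolutely, and
\begin{equation}\label{eq:rep}
f_\rho(x)=2(h_\rho,e_x),\qquad|f_\rho(x)-f_\rho(y)|\le2\sqrt B\,|x-y|^{q/2}.
\end{equation}
\end{lemma}

\begin{proof}
The function $e^{-|x|}$ is the characteristic function of the Cauchy density $P(\xi)=c_d(1+|\xi|^2)^{-(d+1)/2}$. Since $q<2$, we have $\int P^2|\xi|^{d+q}\,d\xi<\infty$. Cauchy--Schwarz and scaling give
\[
\Bigl|\int(1-e^{-a|x|})\,d(\rho-\mu)\Bigr|=\Bigl|\int h_\rho(a\xi)P(\xi)\,d\xi\Bigr|\le Ca^{q/2}\|h_\rho\|.
\]
Now \eqref{eq:tail} follows from $\frac12\min\{1,s\}\le1-e^{-s}\le s^{q/2}$ and $\M_{q/2}(\mu)<\infty$.

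Since $|e_y(\xi)|\le2\min\{1,|\xi||y|\}$, the bound \eqref{eq:tail} for $\rho$ and for $\mu$ implies
\[
\iint|e_x||e_y|\,d(\rho+\mu)(y)\,d\omega\le C_{B,x}\int\min\{1,|\xi|\}^{1+q/2}\,d\omega<\infty,
\]
where we used $1+q/2>q$. We may therefore integrate the second identity in \eqref{eq:embed} against $d(\rho-\mu)(y)$ and use Fubini's theorem. This gives the formula for $f_\rho$. The first identity then gives the H\"older bound.
\end{proof}

The next proposition is the main step.

\begin{proposition}[Frequency splitting]\label{prop:split}
If $\E(\rho)<\infty$ and $f_\rho(x)\le f_\rho(y)$ for all $x\in\supp\rho$ and $y\in\R^d$, then $\rho=\mu$.
\end{proposition}

\begin{proof}
Write $h=h_\rho$. For $\delta>0$, set
\[
\varepsilon=\|h\mathbf 1_{\{|\xi|\le\delta\}}\|,\qquad g(x)=2\bigl(h\mathbf 1_{\{|\xi|>\delta\}},e_x\bigr).
\]
Constants below may depend on $\E(\rho)$, but not on $\delta$. By \eqref{eq:rep} and Cauchy--Schwarz,
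\begin{align*}
\|g\|_\infty&\le4\|h\|\,\omega(\{|\xi|>\delta\})^{1/2}\le C\delta^{-q/2},\\
\Lip(f_\rho-g)&\le2\varepsilon\Bigl(\int_{|\xi|\le\delta}|\xi|^2\,d\omega\Bigr)^{1/2}\le C\varepsilon\delta^{1-q/2}.
\end{align*}
For $x\in\supp\rho$, the hypothesis gives $g(x)-g(y)\le\Lip(f_\rho-g)|x-y|$. Combining the two bounds, we get
\[
g(x)-g(y)\le C\delta^{-q/2}\bigl(\min\{1,\varepsilon\delta|x|\}+\min\{1,\varepsilon\delta|y|\}\bigr).
\]
Integrate against $d\rho(x)\,d\mu(y)$. On the left, Fubini's theorem applies because $h\mathbf 1_{\{|\xi|>\delta\}}\in L^1(\omega)$. On the right, use \eqref{eq:tail}. The powers of $\delta$ cancel:
\[
2(\|h\|^2-\varepsilon^2)=\int g\,d(\rho-\mu)\le C\delta^{-q/2}(\varepsilon\delta)^{q/2}=C\varepsilon^{q/2}.
\]
This is \eqref{eq:key}. As $\delta\to0$ we have $\varepsilon\to0$, so $h=0$ and $\rho=\mu$.
\end{proof}

\begin{lemma}\label{lem:narrow}
If $\sup_n\E(\rho_n)<\infty$ and $\D_{\rm j}(\rho_n)\to0$, then $\rho_n\to\mu$ narrowly.
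\end{lemma}

\begin{proof}
The sequence is tight by \eqref{eq:tail}, so we may assume that it has a narrow limit $\rho$. The functions $h_{\rho_n}$ are bounded in $L^2(\omega)$ and converge pointwise to $h_\rho$. Hence $\E(\rho)<\infty$ and they converge weakly. By \eqref{eq:rep}, $f_{\rho_n}\to f_\rho$ pointwise and, by equicontinuity, locally uniformly.

Suppose that $f_\rho(x)>f_\rho(x+z)$ for some $x\in\supp\rho$ and some $z$. Then there are $c>0$ and open balls $Q\ni x$ and $Q'\ni z$ such that $\lambda\zeta_{\rho_n}^2\ge c$ on $Q\times Q'$ for all large $n$. This gives $\liminf\D_{\rm j}(\rho_n)\ge c\,\rho(Q)\kappa(Q')>0$, a contradiction. Proposition~\ref{prop:split} now shows that $\rho=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
For the first assertion, apply Lemma~\ref{lem:narrow} to a constant sequence. The target is stationary because $f_\mu=0$. Conversely, if $\nu\in\PP_r\cap L^p$ solves the stationary equation in distributions, then the constant curve $\nu$ is a weak solution by Lemma~\ref{lem:v}. Proposition~\ref{prop:energy} gives $\D(\nu)=0$, so $\nu=\mu$.
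\end{proof}

\subsection{Convergence to the target}
Assume now that $r\ge2$, and let $(\rho_t)$ be the global weak solution. We first select the times.

\begin{lemma}\label{lem:times}
There are times $t_n\to\infty$ such that $\bigl(1+\M_2(\rho_{t_n})\bigr)\D(\rho_{t_n})\to0$.
\end{lemma}

\begin{proof}
Write $M(t)=\M_2(\rho_t)$ and $D(t)=\D(\rho_t)$. Taking $\varphi=|x|^2$ in \eqref{eq:test} shows that $M$ is locally absolutely continuous, with
\[
M'=2\int x\cdot v_{\rho_t}\,d\rho_t+\iint(2x\cdot z+|z|^2)\lambda(x)\zeta_{\rho_t}(x,z)\kappa(z)\,dz\,d\rho_t(x).
\]
By Cauchy--Schwarz, the terms with $x\cdot v_{\rho_t}$ and $x\cdot z$ contribute at most $C\sqrt{MD}$. By \eqref{eq:rep} and energy monotonicity, the term with $|z|^2$ contributes at most $2\|\lambda\|_\infty\E(\rho_0)^{1/2}\M_{2+q/2}(\kappa)<\infty$. Thus $M'\le MD+C_0$, with $C_0$ independent of time. Since $\int_0^\infty D\,dt\le\E(\rho_0)$, Gronwall's inequality gives
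\[
M(t)\le e^{\E(\rho_0)}\bigl(M(0)+C_0t\bigr).
\]
Integrability of $D$ also forces $\liminf_{t\to\infty}tD(t)=0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha=(q-1)_+$, so that $\alpha<q/2$. For each $\nu\in\PP_2\cap L^p$,
\begin{equation}\label{eq:L2}
\|\nabla K(\cdot-y)\|_{L^2(\nu)}\le C_\nu(1+|y|)^\alpha.
\end{equation}
For $q\ge1$, this follows from $\M_2(\nu)<\infty$. For $q<1$, it follows from $|\nabla K|^2\le1+|x|^{q-2}$ and \eqref{eq:conv}. Hence the function
\[
G(y)=\int x\cdot\nabla K(x-y)\,d\mu(x)
\]
satisfies $|G(y)|\le C(1+|y|)^\alpha$. It is also continuous. Indeed, if $y_j\to y$, then $\nabla K(\cdot-y_j)$ is bounded in $L^2(\mu)$ and converges $\mu$-a.e.\ to $\nabla K(\cdot-y)$, so it converges weakly in $L^2(\mu)$.

Let $\rho\in\PP_2\cap L^p$ and $\sigma=\rho-\mu$. By \eqref{eq:L2} and Cauchy--Schwarz, $x\cdot\nabla K(x-y)$ is integrable against $|\sigma|\otimes|\sigma|$. Symmetrizing and using $z\cdot\nabla K(z)=qK(z)$, we obtain the dilation identity
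\begin{equation}\label{eq:dilation}
q\,\E(\rho)=\iint x\cdot\nabla K(x-y)\,d\sigma(x)\,d\sigma(y)=\int x\cdot\nabla f_\rho\,d\rho-\int G\,d\sigma.
\end{equation}

Apply this to $\nu_n=\rho_{t_n}$, with $t_n$ from Lemma~\ref{lem:times}. By Cauchy--Schwarz,
\[
q\,\E(\nu_n)\le\bigl(\M_2(\nu_n)\D_{\rm tr}(\nu_n)\bigr)^{1/2}+\Bigl|\int G\,d(\nu_n-\mu)\Bigr|.
\]
The first term tends to zero by the choice of $t_n$. For the second, Lemma~\ref{lem:narrow} gives $\nu_n\to\mu$ narrowly, and \eqref{eq:tail} gives $\nu_n(\{|y|>R\})\le CR^{-q/2}$ uniformly in $n$. Since $\alpha<q/2$, the continuous function $G$ is uniformly integrable with respect to $(\nu_n)$, so the second term also tends to zero. Thus $\E(\rho_{t_n})\to0$. The energy is nonincreasing, and therefore $\E(\rho_t)\to0$ as $t\to\infty$.
\end{proof}

\section{Conclusions and further questions}\label{sec:end}
The proof gives each dissipation one task. The jump dissipation identifies the narrow limit through \eqref{eq:key}. The transport dissipation rules out energy at infinity through \eqref{eq:dilation}. The evolution enters the convergence proof only through the energy identity and the linear bound on the second moment.

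We obtain no rate of convergence, and we have not revisited the particle approximation or the far-field estimate of \cite{DLRR}. Second moments are used only in the last subsection of Section~\ref{sec:long}. It is natural to ask whether a localized form of \eqref{eq:dilation} gives convergence throughout the range $r\ge\max\{1,q\}$ in which the flow is defined.

\end{document}
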